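\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ue}{{\underline e}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\Nred}{N^{\mathrm{red}}}
\newcommand{\Nlin}{N^{\mathrm{lin}}}
\newcommand{\Nen}{N^{\mathrm{enum}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Proj}{Proj}

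\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{problem}{Problem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Enumerative invariants from linearly normal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the smooth curves of any genus $g$ and any degree $e>2g$ on a general hypersurface of low degree, by means of an Euler class on a modification of the space of stable maps to projective space. In genus $1$ we compare these numbers with the Vakil--Zinger reduced invariants, and find that in large dimension the latter are enumerative precisely when the hypersurface has degree at most $5$.
\end{abstract}

\maketitle
\tableofcontents

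\section{Introduction}

On a general hypersurface of low degree, rational curves of every degree are counted by Kontsevich's formula, which is an Euler class on the space of stable maps to the ambient projective space \cite{Kon,HRS}. In positive genus, Gromov--Witten invariants do not count curves, because of the maps that contract a subcurve of positive genus. Reduced invariants discard these maps and are again given by an Euler class. We show that they still fail to count curves, already in genus $1$ and in arbitrarily large dimension. We then change the vector bundle, and obtain an enumerative formula in every genus.

\subsection{Reduced invariants}
Let $X\subseteq\PP^n$ be a hypersurface of degree $d\geq2$. Fix a genus $g\geq1$, a degree $e\geq 2g+1$, and integers $2\leq c_1,\ldots,c_k\leq n$ such that
\[
\sum_{j=1}^k(c_j-1)=e(n+1-d)+(n-4)(1-g).
\]
Let $\Pi_j\subseteq\PP^n$ be general linear spaces of codimension $c_j$. We denote by $\Nen_g$ the number of smooth connected curves of genus $g$ and degree $e$ in $X$ that meet every $\Pi_j$.

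The main component of $\oM_g(\PP^n,e)$ is the closure of the locus of maps $f\colon C\to\PP^n$ with $C$ smooth. Write $L=f^*\OO(1)$. On a suitable modification of the main component, the spaces $H^0(C,L^{d})$ attached to smooth curves extend to a vector bundle $\cV_d$ whose fibres are subspaces of $H^0(C,L^d)$. The \emph{reduced invariant} is
\[
\Nred_g:=\int \ctop(\cV_d)\,\mu_{c_1}\cdots\mu_{c_k},\qquad \mu_c:=\pi_*\big(c_1(L)^c\big),
\]
where $\pi$ is the universal curve. It does not depend on the modification. This construction is due to R.~Vakil, A.~Zinger and J.~Li in genus $1$ \cite{VZ,LZ}; see \cite{HL,CMMP} for arbitrary genus.

\begin{problem}
Suppose that $X$ is general and that $n$ is large compared to $d$ and $g$. Is $\Nred_g=\Nen_g$? If not, is there another Euler class on a space of maps to $\PP^n$ which computes $\Nen_g$ for every $e$?
\end{problem}

\subsection{Linearly normal models}
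A map from a smooth curve $C$ to $\PP^n$ is a linear projection of the embedding of $C$ given by $H^0(C,L)$. Since $e\geq2g+1$, this embedding is projectively normal, so $H^0(C,L^d)$ is a quotient of $\Sym^dH^0(C,L)$. We extend it over the boundary \emph{as a quotient}. In \S\ref{sec:space} this produces a canonical modification $\cN$ of the main component, with a vector bundle quotient $\Sym^d\cV_1\to\cW_d$. We set
\[
\Nlin_g:=\int_{\cN}\ctop(\cW_d)\,\mu_{c_1}\cdots\mu_{c_k}.
\]
Our main result answers the second question.

\begin{mainthm}
Let $g\geq1$, $d\geq 2$ and $n\geq500\,d^5g$, and let $X\subseteq\PP^n$ be a general hypersurface of degree $d$. For every $e\geq2g+1$ and every $c_1,\ldots,c_k$ as above, $\Nen_g$ is finite and
\[
\Nen_g=\Nlin_g.
\]
\end{mainthm}

The bound on $n$ is crude; its important feature is that it does not involve $e$. We do not claim that $\cN$ is smooth, and we do not evaluate the integral in closed form.

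\subsection{The proof of the Main Theorem}
The equation of $X$ gives a section of $\cW_d$, with zero locus $\cZ$. The space $\cN$ is open in a vector bundle over a modification $\fB$ of the Picard stack. The main step is to show that \emph{every} fibre of $\cZ\to\fB$ is generically smooth of the expected dimension. This rules out components of $\cZ$ in the boundary.

We do not classify the points of $\fB$. Instead, bend-and-break reduces the statement to curves that consist of lines, except for a part of degree at most $3g$. The fibre is then cut out by the equations of a tree of lines, together with a bounded number of extra equations about which we know nothing. A torus degeneration bounds the number of leaves of the tree. After that, the extra equations are controlled by the smoothness of $X$.

\subsection{Genus one}
For $g=1$ the two bundles $\cV_d$ and $\cW_d$ differ only where the curve contains a genus $1$ double cover of a line. There the linearly normal model degenerates to a curve with a double line. Theorem \ref{thm:comparison} expresses $\Nred_1-\Nlin_1$, for every $d$, as an integral over spaces of genus $0$ curves. It gives the following answer to the first question.

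\begin{thm*}
Let $g=1$, and keep the hypotheses of the Main Theorem.
\begin{enumerate}
\item If $d\leq5$, then $\Nred_1=\Nen_1$.
\item If $d=6$, then
\[
\Nred_1=\Nen_1+\frac1{16}\sum_{J\subseteq\{1,\ldots,k\}}2^{|J|}M_J .
\]
Here $M_J$ is the genus $0$ Gromov--Witten count of a line in $X$ meeting the $\Pi_j$ for $j\in J$, glued to a rational curve of degree $e-2$ in $X$ meeting the other $\Pi_j$.
\item If $d\geq6$, $e=3$, all $c_j=2$, and $n$ is sufficiently large, then $\Nred_1>\Nen_1$.
\end{enumerate}
\end{thm*}

For $d\leq5$, Zinger's comparison formula \cite{Zin} therefore expresses the number of elliptic curves on $X$ through ordinary Gromov--Witten invariants of genus $0$ and $1$.

\subsection{Relation to other works}
Elliptic curves in $\PP^n$ were counted by Vakil \cite{Vak}. G.~Ellingsrud and S.A.~Str{\o}mme counted curves of small degree on hypersurfaces by Euler classes on Hilbert schemes \cite{ES}. Their bundle is a quotient of $H^0(\PP^n,\OO(d))$, which is impossible for large $e$. In all genera, enumerativity has been studied for counts with a fixed pointed domain curve \cite{LP}. We are not aware of an earlier Euler class formula for $\Nen_g$ that holds in all degrees.

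The spaces of rational curves on $X$ were studied by J.~Harris, M.~Roth and J.~Starr \cite{HRS}, and in a larger range by E.~Riedl and D.~Yang \cite{RY}. We borrow from \cite{HRS} the strategy of using Mori's bend-and-break \cite{Mor} to reduce to lines. For maps from a smooth curve of positive genus, M.~Hase-Liu proved that the dimension is the expected one when $n$ is exponential in $d$ and $e$ is large \cite{Has}. Here we need such a statement over the whole boundary. Controlling a bounded system of equations through the critical loci of its linear combinations is an idea of B.~Birch \cite{Bir}.

In genus $1$ we replace a smoothable stable map by a finite map from a singular curve, as in \cite{Vak,BCM}; in families we do this with the branchvarieties of V.~Alexeev and A.~Knutson \cite{AK}. Boundary terms are evaluated by pushing them forward to genus $0$ spaces, as in \cite{CL}. Non-reduced curves appear for a related purpose in genus $2$ in \cite{BC}. Corrections by pairs of meeting rational curves also occur in the genus $1$ theory of Calabi--Yau fourfolds \cite{KP}.

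\subsection{Outline of the paper}
In \S\ref{sec:space} we construct $\cN$ and write down the fibres of $\cZ\to\fB$. In \S\ref{sec:genusone} we compare $\cV_d$ and $\cW_d$ in genus $1$. In \S\ref{sec:trees} we study the equations of trees of lines. In \S\ref{sec:proof} we apply bend-and-break and prove the Main Theorem. Its proof does not use \S\ref{sec:genusone}.

\subsection{Notations and conventions}
\begin{itemize}[leftmargin=*]
\item The ground field is $\CC$, and Chow groups have rational coefficients. The empty set has dimension $-\infty$.
\item $V$ is a vector space of dimension $\nu=n+1$, and $\PP^n=\PP(V)$. Projective bundles parametrise lines, and $s=c^{-1}$ is the total Segre class.
\item $F\in\Sym^dV^*$ is the equation of $X$.
\item The \emph{special points} of a component of a nodal curve are the preimages of the nodes in its normalisation.
\item We use two standard facts about dimension. It is upper semicontinuous in a family of affine cones. Moreover, the zero locus of some polynomials of degree at most $m$, with $m\geq1$, has dimension at most that of the zero locus of their parts of degree $m$.
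\end{itemize}

\section{The space $\cN$ and its equations}\label{sec:space}

\subsection{Construction}
Let $\fP$ be the stack of pairs $(C,L)$, where $C$ is a prestable curve of genus $g$ and $L$ is a nef line bundle of degree $e$ with $\omega_C\otimes L^3$ ample. It is smooth and irreducible of dimension $4g-4$. Let $\fP^\circ$ be the open locus where $C$ is smooth. Over $\fP^\circ$ we have $h^0(L^m)=me+1-g$ for $m\geq 1$, and $\Sym^dH^0(L)\to H^0(L^d)$ is onto by Castelnuovo's theorem \cite{Mum}.

The sheaf $R^1\pi_*(\omega_\pi\otimes L^{-1})$ commutes with base change, and its fibres are dual to $H^0(C,L)$. Taking two relative Grassmannians, we obtain a stack, projective over $\fP$, that parametrises the data
\[
b=(C,L,W,\Lambda),\qquad W\subseteq H^0(C,L),\qquad \Lambda\subseteq \Sym^dW^*,
\]
with $\dim W=e+1-g$ and $\dim\Lambda=de+1-g$. It has a section over $\fP^\circ$, given by $W=H^0(L)$ and $\Lambda=H^0(L^d)^*$.

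\begin{dfn}
Let $\fB$ be the closure of this section. Let $\cV_1$ and $\cW_d$ be the bundles on $\fB$ with fibres $W$ and $\Lambda^*$. Let $\cN$ be the open substack of the total space of $V\otimes\cV_1$ where the $\nu$ sections of $L$ have no common zero.
\end{dfn}

Thus $\cN$ is integral. It is closed in $\oM_g(\PP^n,e)\times_\fP\fB$, so it is a proper Deligne--Mumford stack, birational to the main component. The tautological map $V^*\to\cV_1$ sends $F$ to a section of $\cW_d$, and we denote its zero locus by $\cZ\subseteq\cN$. Over $\fP^\circ$ this is the space of maps from smooth curves to $X$.

\subsection{The fibres of $\cZ$}
Let $E$ be a finite-dimensional vector space. For $s\in\Hom(E,V)$ the composite $F\circ s$ is a form of degree $d$ on $E$. We view elements of $\Sym^dE$ as functionals on such forms, so that $p^d$ is the evaluation at $p$. A subspace $\Lambda\subseteq\Sym^dE$ then defines a polynomial map
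\[
F_\Lambda\colon\Hom(E,V)\to\Lambda^*.
\]
Let $Z(\Lambda)$ be its zero locus, and let $\Sing(\Lambda)\subseteq Z(\Lambda)$ be the locus where $dF_\Lambda$ is not surjective. The expected dimension is
\[
\epsilon(\Lambda)=\nu\dim E-\dim\Lambda .
\]
Given a finite set $Q\subseteq E$, a superscript $\circ$ denotes the open part where $s(p)\neq0$ for all $p\in Q$.

\begin{dfn}
We say that $\Lambda$ is \emph{good} for $Q$ if $\dim\Sing^\circ(\Lambda)<\epsilon(\Lambda)$.
\end{dfn}

In this case $\dim Z^\circ(\Lambda)\leq\epsilon(\Lambda)$. Goodness is preserved when $Q$ is enlarged.

Now let $b=(C,L,W,\Lambda)$ be a point of $\fB$, and put $E=W^*$. Each point $p\in C$ gives an evaluation functional in $E$, well defined up to scale, which we also call $p$.

\begin{lem}\label{lem:fibre}
The fibre of $\cZ$ over $b$ is the open subset of $Z(\Lambda)$ where $s(p)\neq0$ for all $p\in C$. Moreover $p^d\in\Lambda$ for all $p\in C$, and
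\[
\epsilon(\Lambda)=\epsilon:=e(\nu-d)+(\nu-1)(1-g).
\]
\end{lem}
\begin{proof}
Only the claim about $p^d$ needs an argument. Let $\mathcal J$ be the kernel of $\Sym^d\cV_1\to\cW_d$. The map $\pi^*\mathcal J\to L^d$ vanishes over $\fP^\circ$. The universal curve over $\fB$ is integral, so this map vanishes identically.
\end{proof}

\section{Genus one: double lines and reduced invariants}\label{sec:genusone}

In this section $g=1$ and $e\geq3$, and we only assume $n\geq3$.

\subsection{Finite maps}
By \cite{AK}, the finite maps to $\PP^n$ from connected reduced curves of given arithmetic genus and degree form a proper Deligne--Mumford stack. In genus $1$ and degree $e$, let $\cM$ be the closure of the locus where the curve is smooth. It has dimension $e\nu$. Consider the graded algebra $A=\bigoplus_{m\geq0}\pi_*L^m$ on $\cM$.

Locally on $\cM$, two general linear forms $s_0,s_1$ define a finite flat map $\phi$ from the curve to $\PP^1$. On each fibre $h^0(\OO)=h^1(\OO)=1$, so
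\[
\phi_*\OO\cong\OO\oplus\OO(-1)^{e-2}\oplus\OO(-2).
\]
Hence the $A_m$ are vector bundles and commute with base change. Locally, with $P=\OO_\cM[s_0,s_1]$, we can write
\[
A=P\oplus\bigoplus_{i=1}^{e-2}P z_i\oplus Py,\qquad \deg z_i=1,\quad\deg y=2 .
\]
Let $I\subseteq\OO_\cM$ be the ideal generated by the coefficients of $y$ in the products $z_iz_j$. It is the annihilator of the cokernel of $\Sym^2A_1\to A_2$, so it is globally defined. Let $\cM'$ be the blow-up of $I$, with exceptional divisor $\iota\colon\Delta\hookrightarrow\cM'$. On $\cM'$, let $B\subseteq A$ be the subalgebra generated by $A_1$.

\begin{lem}\label{lem:AB}
Locally $B=P\oplus\bigoplus_iPz_i\oplus IPy$. In particular $B_d$ is a vector bundle, and
\[
\Nred_1-\Nlin_1=\int_{\cM'}\big(\ctop(A_d)-\ctop(B_d)\big)\prod_j\mu_{c_j}.
\]
\end{lem}
\begin{proof}
The module in the statement is contained in $B$, by the definition of $I$. It contains the products $z_iz_j$ and the ideal $IA$, so it is a subalgebra. Hence it equals $B$.

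Over a discrete valuation ring, a family in $\cM$ with smooth generic fibre has normal total space. It is therefore the Stein factorisation of the corresponding family of stable maps, and $A_m$ and $\cV_m$ define the same lattice. So $A_m=\cV_m$ on a normal common modification. The bundles $B_d$ and $\cW_d$ are then generically equal quotients of $\Sym^d\cV_1$, hence they are equal.
\end{proof}

Three objects on $\Delta$ can be read off from this lemma.

\emph{A genus $0$ curve.} The algebra $B/IA$ is a subbundle of $A|_\Delta$ in each degree. So $T=\Proj(B/IA)$ is a flat family of connected reduced curves of genus $0$ and degree $e-1$, finite over $\PP^n$. Let $\cK=(B/IA)_d$, which has fibres $H^0(T,L^d)$. Let $I_T$ be the ideal of $T$ in $\Sym A_1|_\Delta$.

\emph{A double cover of a line.} The $B$-module $A/B$ is locally free of rank $1$ over $P\otimes\OO_\Delta$, generated by the line bundle $\cY=A_2/B_2$. Its annihilator $\mathfrak a$ is an ideal of both $A$ and $B$, and it contains $IA$. We have
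\[
B/\mathfrak a=\Sym U,\qquad A/B=\Sym U\otimes\cY,
\]
for a rank $2$ quotient $U$ of $A_1|_\Delta$. Thus $\ell=\Proj(B/\mathfrak a)$ is a line in $T$, and $C_0=\Proj(A/\mathfrak a)$ is a flat double cover of $\ell$. The map $C\to T$ is an isomorphism away from $\ell$. Each fibre of $C_0$ lies in a reduced curve, so its branch quartic is not zero. The branch quartic therefore makes $\cY^2$ a line subbundle of $\Sym^4U$.

\emph{A double structure on $\ell$.} The map $\Sym A_1\to B/IB$ sends $I_T$ onto the module $IA/IB=\Sym U\otimes\cY(-\Delta)$. In degree $2$ we get a surjection
\[
\varphi\colon (I_T)_2\to\cY(-\Delta).
\]

\subsection{Ribbon structures}
Let $T$ be a connected reduced curve of genus $0$, embedded by a complete linear series, and let $\ell=\Proj\Sym U$ be a line in it. A \emph{ribbon structure} on $(T,\ell)$ is a nonzero map of graded modules $\varphi\colon I_T\to(\Sym U)(-2)$, up to scale.

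Recall that $T$ is a tree of smooth rational curves, with independent branches at each singular point. Let $T_1,\ldots,T_t$ be the closures of the connected components of $T\setminus\ell$. Each $T_j$ meets $\ell$ at one point $p_j$, which is a smooth point of $T_j$. Let $W_j$ be the space of linear forms that vanish on $\ell$ and on the $T_i$ with $i\neq j$. Choose $u_j\in W_j$ with a simple zero along $T_j$ at $p_j$. Choose also a linear form $l_j$ that vanishes on $T_j$ but not on $\ell$. Then $l_jW_j\subseteq I_T$.

\begin{lem}\label{lem:ribbon}
A map $\varphi\colon I_T\to(\Sym U)(-2)$ is determined by the $t$ numbers $\varphi(l_ju_j)$.
\end{lem}
\begin{proof}
The spaces $l_jW_j$ generate $I_T$ at the generic point of $\ell$, and $\Sym U$ is a domain. So it suffices to show that $\varphi(l_ju)=0$ when $u\in W_j$ vanishes to order at least $2$ at $p_j$. For such $u$ there are forms $h,h'$ with $h(p_j)\neq0$ and $hu-h'u_j^2\in I_T$. Since $u_j$ acts as zero on $\Sym U$, we get
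\[
h\,\varphi(l_ju)=l_j\,\varphi(hu-h'u_j^2).
\]
Now evaluate at $p_j$.
\end{proof}

Let $\cR$ be the proper stack that parametrises a finite map $T\to\PP^n$ of genus $0$ and degree $e-1$ as above, a rank $2$ quotient $U$ of $H^0(T,L)$, and a rank $1$ quotient of $(I_T)_2$. Let $\xi$ be the first Chern class of the last quotient. The previous subsection gives a morphism
\[
\rho\colon\Delta\to\PP_\cR(\Sym^4U).
\]
Let $\ue=(e_1,\ldots,e_t)$ be a partition of $e-2$. A \emph{comb} of type $\ue$ is a nodal curve $T$ made of $\ell$ and $t$ irreducible tails of degrees $e_j$. Let $\cR_\ue\subseteq\cR$ be the closure of the locus of ribbon structures on combs of type $\ue$.

\begin{lem}\label{lem:push}
We have $\rho_*[\Delta]=\sum_{\ue\vdash e-2}2^{t-1}\,[\PP_{\cR_\ue}(\Sym^4U)]$.
\end{lem}
\begin{proof}
The space $\oM_0(\PP^n,e-1)$ has dimension $e\nu-4$. So the maps from curves $T$ with $m$ components depend on at most $e\nu-3-m$ parameters, with equality only for nodal curves. By Lemma \ref{lem:ribbon}, the ribbon structure adds at most $t-1\leq m-2$ parameters, and the quartic adds $4$. The total is at most $e\nu-1=\dim\Delta$, with equality only for combs. It is therefore enough to study $\rho$ over a general comb with a general quartic.

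In this case $C_0$ is smooth. Since $C$ has genus $1$, it is nodal, and it is obtained by attaching each $T_j$ at one of the two preimages of $p_j$ in $C_0$. Up to the involution of $C_0$, this gives $2^{t-1}$ maps, none of which has automorphisms. Each has $H^1(C,L)=0$. So each is a smooth point of $\cM$, where the smoothing parameters $\zeta_1,\ldots,\zeta_t$ of the nodes are part of a coordinate system.

Extend $u_j$ and $l_j$ to local sections of $A_1$. We may arrange that, along $\{\zeta_j=0\}$, the section $l_j$ vanishes on the $j$-th tail and $u_j$ vanishes on the rest of the curve. Then $l_ju_j=\zeta_jw_j$ with $w_j\in A_2$.

On $C_0$, the ratio $w_j/l_j=u_j/\zeta_j$ is a rational section of $L$ whose only pole is at the $j$-th node. That node is not a ramification point, so this section is not pulled back from $\ell$. Hence $w_j|_{C_0}\notin\Sym^2U$, which means that the coefficient of $y$ in $w_j$ is a unit. It follows that $\zeta_j\in I$. On the other hand $I$ vanishes on the locus $\zeta_1=\cdots=\zeta_t=0$, where $\Sym^2A_1\to A_2$ is not onto. Therefore
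\[
I=(\zeta_1,\ldots,\zeta_t),\qquad \varphi(l_ju_j)=(\text{unit})\cdot\zeta_j .
\]
So $\Delta$ is reduced here, and its fibre $\PP^{t-1}$ maps isomorphically onto the set of ribbon structures on $(T,\ell)$.
\end{proof}

\subsection{The comparison formula}
Let $\mu_c(T)$ and $\mu_c(\ell)$ be the classes $\mu_c$ of the two families $T$ and $\ell$ over $\cR_\ue$. Define
\[
\Theta_d=\sum_{i+j+m=d-6}2^{-j}\,c_i(\Sym^{d-2}U)\,s_j(\Sym^4U^*)\,\xi^m .
\]

\begin{thm}\label{thm:comparison}
For $d\geq2$ and $e\geq3$,
\[
\Nred_1-\Nlin_1=\sum_{\ue\vdash e-2}2^{t-5}\int_{\cR_\ue}\ctop(\cK)\,\Theta_d\prod_{j=1}^k\big(\mu_{c_j}(T)+\mu_{c_j}(\ell)\big).
\]
\end{thm}
\begin{proof}
Put $\cQ=\Sym^{d-2}U\otimes\cY$, a bundle of rank $d-1$ on $\Delta$. There are exact sequences
\[
0\to B_d\to A_d\to\iota_*\cQ\to0,\qquad 0\to\cK\to A_d|_\Delta\to\cQ\to0 .
\]
We apply Riemann--Roch for the divisor $\iota$ \cite[\S\S15.3, 18.3]{Ful}, after pulling back to a generically finite cover by a projective variety. It says that $c(B_d)/c(A_d)=1+\iota_*\beta$, where $\beta$ is the result of formally dividing $c(\cQ(-\Delta))/c(\cQ)-1$ by $\Delta$. Multiplying by $c(A_d)$ and taking the top degree gives
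\[
\ctop(A_d)-\ctop(B_d)=\iota_*\Big(\ctop(\cK)\,\frac{\ctop(\cQ)-\ctop(\cQ(-\Delta))}{\Delta}\Big).
\]
Set $\eta=c_1(\cY)$, so that $\xi=\eta-\Delta$. The fraction is then
\[
\sum_{i+a+m=d-2}c_i(\Sym^{d-2}U)\,\eta^a\,\xi^m .
\]
Now $\cY^2$ is the pullback of $\OO(-1)$ from $\PP(\Sym^4U)$. So $\eta^a$ pushes forward to zero on $\cR$ for $a<4$, and $\eta^{4+j}$ pushes forward to $2^{-4-j}s_j(\Sym^4U^*)$. Finally, the cycle of $C$ pushes forward to $[T]+[\ell]$, so $\mu_c$ restricts to $\mu_c(T)+\mu_c(\ell)$ on $\Delta$. The formula follows from Lemmas \ref{lem:AB} and \ref{lem:push}.
\end{proof}

\begin{cor}\label{cor:genusone}
The three statements of the genus one Theorem of the Introduction hold with $\Nlin_1$ in place of $\Nen_1$.
\end{cor}
\begin{proof}
(1) For $d\leq5$ we have $\Theta_d=0$.

(2) We have $\Theta_6=1$, so the integrand is pulled back from the space of pairs $(T,\ell)$. The terms with $t\geq2$ therefore vanish. For $t=1$ we have $T=\ell\cup T_1$, and we expand the product of the classes $2\mu_{c_j}(\ell)+\mu_{c_j}(T_1)$.

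(3) For $e=3$ the only term is an integral over the variety of pairs of lines $\ell,\ell'$ through a point $p\in\PP^n$. Let $H$ be the hyperplane class of $p$. Let $(H,b)$ and $(H,b')$ be the Chern roots of $H^0(\ell,\OO(1))$ and $H^0(\ell',\OO(1))$. Then $\xi=b+b'$, and
\[
\ctop(\cK)=dH\prod_{i=1}^d\big((d-i)H+ib\big)\big((d-i)H+ib'\big),\qquad \mu_2(T)+\mu_2(\ell)=3H+2b+b'.
\]
Moreover $\Theta_d$ is a nonzero polynomial in $H,b,b'$ with nonnegative coefficients. By the projective bundle formula, the integral is the coefficient of $H^nb^nb'^n$ in
\[
\Phi\cdot(3H+2b+b')^k,\qquad \Phi=(b-H)(b'-H)\,\ctop(\cK)\,\Theta_d,
\]
where $k=3(n+1-d)$. The polynomial $\Phi$ is homogeneous of degree $3d-3$ and does not depend on $n$. By the multinomial theorem, as $n\to\infty$ this coefficient is
\[
\frac{k!\,6^n\,n^{3d-3}}{(n!)^3}\Big(\Phi\big(\tfrac13,\tfrac12,1\big)+o(1)\Big).
\]
Since $\Phi(\frac13,\frac12,1)>0$, it is eventually positive.
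\end{proof}

\section{The equations of a tree of lines}\label{sec:trees}

We use the notation of \S\ref{sec:space}, and assume $\nu\geq6d+3$.

\subsection{Generality of $X$}
Write $F(x+tv)=F(x)+\sum_{i=1}^dt^iF_i(x,v)$. Apart from the smoothness of $X$, the following is the only generality property that we need.

\begin{lem}\label{lem:general}
For general $F$ and every $x\neq0$, the critical locus of the map
\[
V\to\CC^d,\qquad v\mapsto\big(F_1(x,v),\ldots,F_d(x,v)\big)
\]
has codimension greater than $d$.
\end{lem}
\begin{proof}
We claim that for $2\leq i\leq d$ and all $x\neq0$, the critical locus of $F_i(x,\cdot)$ has codimension greater than $2d$. Fix three independent subspaces of $V$ of dimension $2d+1$. If the claim fails, each of them contains a nonzero critical point. Two of these points, say $v$ and $v'$, form an independent set together with $x$. Complete this set to a basis. For each of the other $\nu-3$ basis vectors $z$, the functionals $x^{d-i}v^{i-1}z$ and $x^{d-i}v'^{\,i-1}z$ vanish on $F$. These are $2(\nu-3)$ independent conditions, whereas $([x],[v],[v'])$ depends on only $\nu-1+4d$ parameters. This proves the claim.

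Now consider a nonzero combination $\sum a_iF_i(x,\cdot)$. If it is a multiple of $F_1$, it has no critical point, because $X$ is smooth. Otherwise its critical locus has codimension greater than $2d$, as we see from its part of top degree. Taking the union over $[a]\in\PP^{d-1}$ proves the lemma.
\end{proof}

From now on $X$ is smooth and satisfies Lemma \ref{lem:general}.

\begin{lem}\label{lem:birch}
Let $\kappa\in\Sym^{d-1}E$ be nonzero. The $\nu$ equations $\kappa\big((\partial_jF)\circ s\big)=0$ define a locus of codimension $\nu$ in $\Hom(E,V)$.
\end{lem}
\begin{proof}
Choose $w\in E^*$ with $\kappa(w^{d-1})\neq0$. On the linear space of maps $s=v\otimes w$, which has dimension $\nu$, the equations read $\partial_jF(v)=0$. Since $X$ is smooth, our cone meets this linear space only at the origin.
\end{proof}

\subsection{Forests}
For $p,q\in E$, let $[p,q]\subseteq\Sym^dE$ be the span of the $p^{d-i}q^i$ with $1\leq i\leq d$. The corresponding equations are $F_i(s(p),s(q))=0$.

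\begin{lem}\label{lem:leaf}
Let $E=E'\oplus\CC q$. Suppose that $\Lambda'\subseteq\Sym^dE'$ is good for $Q$, and let $p\in Q$. Then $\Lambda'\oplus[p,q]$ is good for $Q$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:general}, every fibre of $Z^\circ(\Lambda'\oplus[p,q])\to Z^\circ(\Lambda')$ has dimension $\nu-d$, and is cut out transversally away from a subset of smaller dimension. A point of $\Sing^\circ$ either lies in one of these subsets or lies over $\Sing^\circ(\Lambda')$.
\end{proof}

Let $G$ be a forest whose vertices form part of a basis of $E$. Let $\Lambda_G$ be the span of the monomials of degree $d$ that are supported on a vertex or on an edge of $G$. By Lemma \ref{lem:leaf}, $\Lambda_G$ is good for the set of vertices. The next proposition allows a bounded number of extra equations, and a bounded number of linear relations among the vertices.

\subsection{Adding boundedly many equations}

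\begin{prop}\label{prop:tree}
Let $a\geq1$ and $\nu\geq70\,d^5a$. Let $E$ be spanned by a subspace $E_0$ and vectors $q_1,\ldots,q_m$. For each $j$, let $p_j$ be either a vector of $E_0$ or one of the $q_i$ with $i<j$. Suppose that $\Lambda\subseteq\Sym^dE$ contains
\[
\Lambda_1:=\sum_j\Sym^d\langle p_j,q_j\rangle,
\]
and that
\[
\dim E_0\leq a,\qquad m\leq\dim E+a,\qquad\dim\Lambda\leq d(\dim E+a).
\]
Then $\Lambda$ is good for $Q=\{p_1,q_1,\ldots,p_m,q_m\}$.
\end{prop}

\begin{proof}
The indices form a rooted tree: the parent of $j$ is an index $i<j$ with $p_j=q_i$, or else an additional root vertex. Call $j$ \emph{free} if $q_j\notin E_0+\langle q_i:i<j\rangle$. There are $\dim E-\dim E_0$ free indices, hence at most $2a$ others.

Put $\gamma=2da$. The sum of the spaces $[p_j,q_j]$ over the free indices is direct, has codimension at most $\gamma$ in $\Lambda$, and is good by Lemma \ref{lem:leaf}. Hence
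\begin{equation}\label{eq:gamma}
\dim\Lambda/\Lambda_1\leq\gamma,\qquad\dim Z^\circ(\Lambda_1)\leq\epsilon(\Lambda)+\gamma .
\end{equation}
Suppose that the proposition is false, and take a counterexample with $m$ minimal.

\smallskip
\noindent\textbf{Step 1: the leaves are independent.}
Suppose that $j$ is a leaf and that $q_j$ lies in the span of $E_0$ and the other $q_i$. Deleting the index $j$, and keeping $E$ and $\Lambda$, gives a smaller counterexample. Therefore
\[
E=E'\oplus\bigoplus_{j\text{ a leaf}}\CC q_j,
\]
where $E'$ is spanned by $E_0$ and the remaining $q_i$. Let $\TT$ be the torus that fixes $E'$ and rescales the leaves. It preserves $\Lambda_1$ and the open condition imposed by $Q$.

\smallskip
\noindent\textbf{Step 2: there are at most $\delta:=2d\gamma$ leaves.}
Among the subspaces of the given dimension that contain $\Lambda_1$ and are not good, choose $\Lambda$ with a $\TT$-orbit of least dimension. Let $\TT'$ be the identity component of its stabiliser. Let $Y$ be a component of $\Sing^\circ(\Lambda)$ of dimension at least $\epsilon(\Lambda)$, and let $s\in Y$.

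By \eqref{eq:gamma}, the nonempty fibres of the action map $\TT\times Y\to Z^\circ(\Lambda_1)$ have dimension at least $\dim\TT-\gamma$. So the set
\[
\Gamma=\{\tau\in\TT: s\circ\tau\in Y\}
\]
has codimension at most $\gamma$ in $\TT$. For $\tau\in\Gamma$, the locus $\Sing(\tau\Lambda)$ has dimension at least $\epsilon(\Lambda)$ at $s$. By semicontinuity, this is a closed condition on the subspace. So no subspace in the closure of $\Gamma\cdot\Lambda$ in the Grassmannian is good.

By the choice of $\Lambda$, this closure is contained in the orbit $\TT\cdot\Lambda$. The closure is complete and the orbit is affine, so the closure is finite. It follows that $\TT'$ has codimension at most $\gamma$ in $\TT$.

Choose at most $\gamma$ eigenvectors of $\TT'$ that span $\Lambda$ modulo $\Lambda_1$, and decompose them into eigenvectors of $\TT$. The weights that occur in any one of them differ by characters that are trivial on $\TT'$. So all the weights that occur are linear combinations of at most $2\gamma$ of them. Each weight involves at most $d$ leaves. Altogether, the chosen vectors involve at most $\delta$ leaves.

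If some leaf $j$ is not involved, then $\Lambda=\Lambda'\oplus[p_j,q_j]$, where $\Lambda'$ does not involve $q_j$. Deleting $j$ lowers $m$ and $\dim E$ by $1$, and lowers $\dim\Lambda$ by $d$. Hence $\Lambda'$ is good by the minimality of $m$, and then $\Lambda$ is good by Lemma \ref{lem:leaf}. This contradiction shows that there are at most $\delta=4d^2a$ leaves.

\smallskip
\noindent\textbf{Step 3: isolating the extra equations.}
Let $\mathcal B$ be a basis of $E$ made of a basis of $E_0$ and the free $q_j$. Let $G$ be the forest that our tree induces on the free $q_j$. Since the tree has at most $\delta$ leaves:
\begin{itemize}
\item at most $2a+\delta$ indices have as parent the root or an index that is not free;
\item a set $J$ of vertices meets at most $2|J|+\delta$ edges of $G$.
\end{itemize}
Write $\Lambda=\Lambda_G\oplus\Lambda'$, where $\Lambda'$ lies in the span of the monomials that are not in $\Lambda_G$. The first point gives
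\[
\dim\Lambda'\leq\gamma+d(2a+\delta)\leq5d^3a .
\]
Choose $S\subseteq\mathcal B$ with $|S|\leq d\dim\Lambda'$ such that the projection $\Lambda'\to\Sym^d\langle S\rangle$ is injective. Let $S'$ consist of $S$ and its neighbours in $G$. The second point gives $|S'|\leq3|S|+\delta\leq16d^4a$, and
\[
w:=\dim\Lambda-\dim\Lambda_{G\setminus S'}\leq d(2|S'|+\delta)+5d^3a\leq35d^5a .
\]
Let $\Lambda_0$ be the span of $\Lambda'$ and of the monomials of $\Lambda_G$ that involve $S$. Then
\[
\Lambda=\Lambda_0\oplus\Lambda_{G\setminus S},\qquad\dim\Lambda_0\leq w .
\]

\smallskip
\noindent\textbf{Step 4: conclusion.}
Identify $\Hom(E,V)$ with $V^{\mathcal B}$. Let $\Sigma$ be the locus where the differential of $F_{\Lambda_0}$ in the directions of $V^S$ is not surjective.

Take $\lambda\in\Lambda_0$ nonzero, and let $\bar\lambda$ be its projection to $\Sym^d\langle S'\rangle$. By the choice of $S$, $\bar\lambda$ involves some $q\in S$. Fix the variables outside $S'$, and consider the gradient of $\lambda(F\circ s)$ with respect to $s(q)$. Its entries are polynomials on $V^{S'}$. Their parts of degree $d-1$ are, up to a constant, the equations of Lemma \ref{lem:birch} for $\kappa=\partial\bar\lambda/\partial q\neq0$. So this gradient vanishes in codimension at least $\nu$.

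Letting $[\lambda]$ vary, we see that $\Sigma$ has codimension at least $\nu-w+1>w$ in every fibre of $V^{\mathcal B}\to V^{\mathcal B\setminus S'}$. The equations of $G\setminus S'$ do not involve the variables in $S'$, and they are good. Therefore
\[
\dim\big(Z^\circ(\Lambda)\cap\Sigma\big)<\epsilon(\Lambda_{G\setminus S'})-w=\epsilon(\Lambda).
\]

Away from $\Sigma$, the equations $F_{\Lambda_0}=0$ cut the fibres of $V^{\mathcal B}\to V^{\mathcal B\setminus S}$ transversally. The remaining equations are those of $G\setminus S$, which do not involve the variables in $S$. So a point of $\Sing^\circ(\Lambda)\setminus\Sigma$ lies in $\Sing^\circ(\Lambda_{G\setminus S})$, and
\[
\dim\big(\Sing^\circ(\Lambda)\setminus\Sigma\big)\leq\dim\Sing^\circ(\Lambda_{G\setminus S})-\dim\Lambda_0<\epsilon(\Lambda).
\]
Hence $\Lambda$ is good, a contradiction.
\end{proof}

\section{Bend-and-break and proof of the Main Theorem}\label{sec:proof}

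In this section $n\geq500\,d^5g$.

\subsection{The fibres over the boundary}
Let $\cZ^{\mathrm{sing}}\subseteq\cZ$ be the closed locus where the differential of our section of $\cW_d$ along the fibres of $\cN\to\fB$ is not surjective.

\begin{prop}\label{prop:fibres}
Every fibre of $\cZ^{\mathrm{sing}}\to\fB$ has dimension less than $\epsilon$.
\end{prop}

\begin{proof}
Let $\mathcal S\subseteq\cZ^{\mathrm{sing}}$ be the locus where the local fibre dimension is at least $\epsilon$. It is closed, hence proper. Suppose that it is not empty, and choose a point of it whose curve has the largest possible number of nodes. Let $b=(C,L,W,\Lambda)$ be its image in $\fB$. Let $Y\subseteq V\otimes W$ be a component of the fibre of $\cZ^{\mathrm{sing}}$ over $b$ with $\dim Y\geq\epsilon$. A limit of maps in $Y$ is again in $\mathcal S$, so it cannot have more nodes than $C$.

We sort the normalised components of $C$ of positive degree into three kinds:
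\begin{enumerate}[label=(\alph*)]
\item those of positive genus, or with at least three special points;
\item the other ones of degree at least $2$;
\item the other ones of degree $1$.
\end{enumerate}

\smallskip
\noindent\textbf{Step 1: rigidity.}
Let $D$ be a component, and let $p,q$ be distinct points of it. We claim that, for $s\in Y$, the restriction $s|_D$ is determined up to finitely many choices by $s(p)$ in case (a), and by $s(p)$ and $s(q)$ in case (b).

Otherwise there is an arc in $Y$ along which these values are constant and $s|_D$ goes to infinity in $V\otimes H^0(D,L)$. After rescaling, $s|_D$ has a nonzero limit. This limit vanishes at $p$, and in case (b) also at $q$. So the stable limit has a non-constant rational bubble over $p$, and in case (b) another one over $q$. In case (a) the component $D$ itself survives stabilisation. In both cases the limit of $D$ is reducible. Hence the limit of $C$ has more nodes than $C$, which is impossible.

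\smallskip
\noindent\textbf{Step 2: almost all of $C$ consists of lines.}
Order the components of $C$ so that each one, except the first, is attached to an earlier one at a special point $p$. On the first component take for $p$ a special point if there is one, and any point otherwise. The value of $s$ at this initial point lies on the cone over $X$, so it depends on at most $\nu-1$ parameters.

Given $s(p)$, the number of parameters for $s|_D$ is $0$ if $D$ is contracted or of kind (a). It is at most $\nu-1$ for kind (b). It is at most $\nu-d$ for kind (c), by Lemma \ref{lem:general}. If $e'$ is the total degree of the components of kinds (a) and (b), we get
\[
e(\nu-d)+(\nu-1)(1-g)\leq\dim Y\leq(\nu-1)+(e-e')(\nu-d)+\tfrac12e'(\nu-1).
\]
Since $\nu-d\geq\frac56(\nu-1)$, this implies $e'\leq3g$.

\smallskip
\noindent\textbf{Step 3: the tree of lines.}
Put $E=W^*$. Let $E_0\subseteq E$ be spanned by the initial point and by the points of the components of kinds (a) and (b). A component of degree $m$ spans a subspace of dimension at most $m+1$. So $\dim E_0\leq1+2e'\leq6g+1$.

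Let $D_1,\ldots,D_m$ be the components of kind (c), in the chosen order. Let $p_j\in D_j$ be the attaching point. Let $q_j\in D_j$ be the other special point if there is one, and any other point otherwise. The evaluation functional is constant, up to scale, on a contracted component. So we may scale these vectors in such a way that each $p_j$ lies in $E_0$ or equals an earlier $q_i$.

The points of $C$ span $E$, hence so do $E_0$ and the $q_j$. By Lemma \ref{lem:fibre}, $\Lambda$ contains $\Sym^d\langle p_j,q_j\rangle$. Finally
\[
m\leq e\leq\dim E+g,\qquad\dim\Lambda=de+1-g\leq d(\dim E+g).
\]
We may therefore apply Proposition \ref{prop:tree} with $a=6g+1$, since $70(6g+1)\leq500g$. It says that $\Lambda$ is good. But $Y\subseteq\Sing^\circ(\Lambda)$ has dimension at least $\epsilon$, a contradiction.
\end{proof}

\begin{cor}\label{cor:Z}
Every component of $\cZ$ dominates $\fB$, is generically reduced, and has dimension $e(n+1-d)+(n-4)(1-g)$. In particular $\ctop(\cW_d)\cap[\cN]=[\cZ_{\mathrm{red}}]$.
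\end{cor}
\begin{proof}
Every component of $\cZ$ has dimension at least $\dim\cN-\operatorname{rk}\cW_d=\dim\fB+\epsilon$, which is the number in the statement. By Proposition \ref{prop:fibres}, the fibres of $\cZ\to\fB$ have dimension at most $\epsilon$. So equality holds, and every component meets the preimage of $\fP^\circ$. There $\cN$ is smooth, and the section is transverse away from $\cZ^{\mathrm{sing}}$, which has smaller dimension.
\end{proof}

\subsection{The general map is an embedding}

\begin{lem}\label{lem:chain}
Let $C$ be a smooth connected curve, and let $W'\subseteq H^0(C,L)$ have dimension $m$. The cone $\{s\in V\otimes W':F(s)=0\}$ has dimension at most $m(\nu-d)+d-1$.
\end{lem}
\begin{proof}
In a local coordinate $t$ at a general point, $W'$ has a basis $t^j+O(t^{j+1})$, for $0\leq j<m$. By rescaling $t$ and using semicontinuity, we reduce to the equation $F(\sum_j v_jt^j)=0$.

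Now replace $v_j$ by $\tau^{j^2}v_j$, and let $\tau\to0$. In the coefficient of each power of $t$, the term of lowest order in $\tau$ is the unique one whose indices differ by at most $1$. The limiting equations thus say that $F$ vanishes on the span of any two consecutive $v_j$.

By Lemma \ref{lem:general}, a run of $u$ consecutive nonzero vectors depends on at most $u(\nu-d)+d-1$ parameters. If $z$ of the $v_j$ vanish, there are at most $z+1$ runs. So the dimension is at most $(m-z)(\nu-d)+(z+1)(d-1)$, which is largest for $z=0$.
\end{proof}

\begin{lem}\label{lem:embedding}
The general point of each component of $\cZ$ is an embedding of a smooth curve.
\end{lem}
\begin{proof}
Let $(C,L)\in\fP^\circ$, and let $D\subseteq C$ be an effective divisor of degree $2$. Consider the cone of those $s\in V\otimes H^0(L)$ such that $F(s)=0$ and $s|_D$ has rank at most $1$. It maps linearly to the cone of $\nu\times2$ matrices of rank at most $1$, which has dimension $\nu+1$. The fibre over $0$ is the cone of Lemma \ref{lem:chain} for $W'=H^0(L(-D))$. So our cone has dimension at most
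\[
\nu+d+(e-1-g)(\nu-d)=\epsilon-\big(\nu-3d-(d-1)(g-1)\big)\leq\epsilon-3 .
\]
The divisor $D$ depends on two parameters. Hence, in each fibre over $\fP^\circ$, the maps that are not embeddings form a locus of dimension less than $\epsilon$. We conclude by Corollary \ref{cor:Z}.
\end{proof}

\subsection{The count}

\begin{proof}[Proof of the Main Theorem]
Let $\cZ^{(k)}$ be the $k$-th fibre power of the universal curve over $\cZ_{\mathrm{red}}$. By Corollary \ref{cor:Z},
\[
\Nlin_g=\int_{\cZ_{\mathrm{red}}}\prod_j\mu_{c_j}=\int_{\cZ^{(k)}}\prod_j\mathrm{ev}_j^*[\Pi_j].
\]
Since $\cZ^{(k)}$ is flat over $\cZ_{\mathrm{red}}$, Lemma \ref{lem:embedding} shows that it has a smooth dense open subset of pointed embeddings of smooth curves. These have no automorphisms. By Kleiman's transversality theorem \cite{Kle}, the preimage of $\prod_j\Pi_j$ in $\cZ^{(k)}$ is finite, reduced, and contained in this open subset. So $\Nlin_g$ is the number of smooth curves of genus $g$ and degree $e$ in $X$, together with the choice of a point of the curve on each $\Pi_j$.

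This choice is unique. Indeed, a second point of the curve on $\Pi_j$ adds one parameter and imposes $c_j\geq2$ conditions. Kleiman's theorem, applied to pairs of distinct points of $\PP^n$, shows that this does not occur. Hence $\Nlin_g=\Nen_g$.
\end{proof}

The genus one Theorem of the Introduction now follows from Corollary \ref{cor:genusone}.

\begin{thebibliography}{CMMP}

\bibitem[AK]{AK} V.~Alexeev and A.~Knutson, \emph{Complete moduli spaces of branchvarieties}, J. Reine Angew. Math. 639 (2010).

\bibitem[BC]{BC} L.~Battistella and F.~Carocci, \emph{A smooth compactification of the space of genus two curves in projective space: via logarithmic geometry and Gorenstein curves}, Geom. Topol. 27 (2023).

\bibitem[BCM]{BCM} L.~Battistella, F.~Carocci and C.~Manolache, \emph{Reduced invariants from cuspidal maps}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem[Bir]{Bir} B.J.~Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A 265 (1962).

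\bibitem[CL]{CL} H.-L.~Chang and J.~Li, \emph{An algebraic proof of the hyperplane property of the genus one GW-invariants of quintics}, J. Differential Geom. 100 (2015).

\bibitem[CMMP]{CMMP} A.~Cobos Rabano, E.~Mann, C.~Manolache and R.~Picciotto, \emph{Desingularizations of sheaves and higher genus reduced invariants}, preprint (2023).

\bibitem[ES]{ES} G.~Ellingsrud and S.A.~Str{\o}mme, \emph{Bott's formula and enumerative geometry}, J. Amer. Math. Soc. 9 (1996).

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HRS]{HRS} J.~Harris, M.~Roth and J.~Starr, \emph{Rational curves on hypersurfaces of low degree}, J. Reine Angew. Math. 571 (2004).

\bibitem[Has]{Has} M.~Hase-Liu, \emph{A higher genus circle method and an application to geometric Manin's conjecture}, preprint (2024).

\bibitem[HL]{HL} Y.~Hu and J.~Li, \emph{Derived resolution property for stacks, Euler classes and applications}, Math. Res. Lett. 18 (2011).

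\bibitem[Kle]{Kle} S.L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem[KP]{KP} A.~Klemm and R.~Pandharipande, \emph{Enumerative geometry of Calabi--Yau 4-folds}, Comm. Math. Phys. 281 (2008).

\bibitem[Kon]{Kon} M.~Kontsevich, \emph{Enumeration of rational curves via torus actions}, in: The moduli space of curves, Progr. Math. 129, Birkh\"auser, 1995.

\bibitem[LZ]{LZ} J.~Li and A.~Zinger, \emph{On the genus-one Gromov--Witten invariants of complete intersections}, J. Differential Geom. 82 (2009).

\bibitem[LP]{LP} C.~Lian and R.~Pandharipande, \emph{Enumerativity of virtual Tevelev degrees}, preprint (2021).

\bibitem[Mor]{Mor} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979).

\bibitem[Mum]{Mum} D.~Mumford, \emph{Varieties defined by quadratic equations}, in: Questions on algebraic varieties (C.I.M.E., Varenna, 1969), Cremonese, 1970.

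\bibitem[RY]{RY} E.~Riedl and D.~Yang, \emph{Kontsevich spaces of rational curves on Fano hypersurfaces}, J. Reine Angew. Math. 748 (2019).

\bibitem[Vak]{Vak} R.~Vakil, \emph{The enumerative geometry of rational and elliptic curves in projective space}, J. Reine Angew. Math. 529 (2000).

\bibitem[VZ]{VZ} R.~Vakil and A.~Zinger, \emph{A desingularization of the main component of the moduli space of genus-one stable maps into $\PP^n$}, Geom. Topol. 12 (2008).

\bibitem[Zin]{Zin} A.~Zinger, \emph{Standard versus reduced genus-one Gromov--Witten invariants}, Geom. Topol. 12 (2008).

\end{thebibliography}

\end{document}
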